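\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{ssmptn}[thrm]{Assumption}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Kreiss theorem for hyperbolic initial-boundary value problems in a halfspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kreiss, Ortiz and Petersson introduced a notion of stability for second order hyperbolic systems which admits glancing and surface waves. They showed that it follows from boundary stability together with an energy estimate. We prove that, for constant coefficients in a halfspace, four properties are equivalent: 1) stability, 2) a resolvent estimate, 3) the energy estimate, 4) the existence of an equivalent energy which never increases. Thus the Kreiss matrix theorem holds for halfspace problems. The system need only be strongly hyperbolic, and nothing is assumed about multiplicities or generalized eigenvalues. We prove the same for first order systems, also when the boundary is characteristic. The result does not extend to variable coefficients: we give two coupled wave equations which are ill posed although every frozen boundary problem is stable.
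\end{abstract}

\maketitle

\section*{Introduction}

The Kreiss matrix theorem \cite{Kreiss59} says that, for matrices of a fixed size, a resolvent bound $K/\re s$ is equivalent to a bound for the exponential and to the existence of a nonincreasing energy. It settles the Cauchy problem with constant coefficients. With a boundary, Fourier transformation leaves a differential operator on a halfline, and the theorem no longer applies. For general operators in Hilbert space it is false \cite{EZ}, and the resolvent bound gives only growth of order $t^{1-\eps}$ for the semigroup \cite{Arnold}.

Under the uniform Lopatinskii condition of \cite{Kreiss70}, energy estimates with nonzero initial data were proved by Kajitani \cite{Kajitani}, Rauch \cite{Rauch}, Audiard \cite{Audiard} and M\'etivier \cite{Metivier} for increasingly large classes of systems. For symmetric systems with constant coefficients, multiplicities are no obstacle \cite{GMWZ}. Glancing and surface waves violate that condition. In their presence, energy estimates are known for variational problems \cite{Serre} and for a single second order equation \cite{Miyatake}, while the general estimates of \cite{Eller} lose derivatives. Agemi and Shirota \cite{AS} and Sakamoto \cite{Sakamoto} characterized the estimates with zero initial data which are integrated in time. Kreiss, Ortiz and Petersson \cite{KOP} based their theory of second order systems on estimates of this kind. They proved that a boundary stable problem with an energy estimate is stable. For roots of constant multiplicity, they reduced general symmetric systems to coupled wave equations.

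Here we show that the integrated interior estimate alone implies boundary stability, the energy estimate, and the existence of a nonincreasing energy. To our knowledge this is new even for the symmetric systems of \cite{KOP}. We use neither a block structure nor a classification of generalized eigenvalues. We use only that the boundary changes the resolvent by an operator of finite rank, built from algebraic functions of bounded degree. The representation is of the type of Krein's resolvent formula. The use of bounded degree has a precedent in the proof of the matrix theorem by LeVeque and Trefethen \cite{LT}, and the decisive step is a quantitative form of the usual proof of the mean ergodic theorem. Related resolvent tests for similarity can fail already for perturbations of rank one \cite{NT}.

The principle of frozen coefficients is asserted without proof in \cite{KOP}. For a single second order equation it is a theorem of Agemi \cite{Agemi}. We show that it fails for a diagonal system of two wave equations. M\'etivier \cite{Metivier} gave a different counterexample, for a first order system under the uniform Lopatinskii condition.

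Section \ref{s1} contains the definitions and the results. In section \ref{s2} we prove the main estimate for an abstract model, and in section \ref{s3} we apply it to hyperbolic systems. Section \ref{s4} gives an algebraic test for stability, some examples, and the counterexample. Auxiliary lemmas are in the appendix.

\section{Second order hyperbolic systems in a halfspace}\label{s1}
\subsection{Stability concepts}
Let $\Omega=\{x\in\R^r:x_1>0\}$, $r\ge2$, with boundary $\Gamma$, and let $D_j=\partial/\partial x_j$. We study
\begin{gather}
u_{tt}=P_0(D)u+F,\quad P_0(D)=\sum_{j,l=1}^rA_{jl}D_jD_l,\qquad u(\cdot,0)=f_1,\quad u_t(\cdot,0)=f_2,\label{pde}\\
C_0u_t+D_1u+\sum_{j=2}^rC_jD_ju=g\quad\text{on }\Gamma.\label{bc}
\end{gather}
The coefficients are constant complex $n\times n$ matrices. As in \cite{KOP}, the coefficient of $D_1u$ in \eqref{bc} is nonsingular and has been normalized. The variables dual to $x_1$, $(x_2,\dots,x_r)$ and $t$ are $k$, $\omega$ and $s=\eta+i\xi$. We put $|\zeta|^2=|s|^2+|\omega|^2$ and $\hat P_0(k,\omega)=-P_0(ik,i\omega)$.

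\begin{ssmptn}\label{hyp}
For real $(k,\omega)\ne0$, the eigenvalues of $\hat P_0(k,\omega)$ are positive and semisimple, and its spectral projections are uniformly bounded.
\end{ssmptn}

This holds whenever $\hat P_0$ is Hermitian and positive definite. In particular it holds for anisotropic elasticity and for the systems of \cite{KOP},
\begin{equation}\label{kop}
P_0(D)=A_1D_1^2+\sum_{j=2}^rB_jD_j^2,\qquad A_1=A_1^*>0,\quad B_j=B_j^*>0.
\end{equation}

A smooth solution is one in $C^\infty([0,T];H^\infty(\Omega))$. Write $[v]_G^2=\int_0^Te^{-2\eta t}\|v(\cdot,t)\|^2_{L^2(G)}\,dt$. The next definition is that of \cite[Definitions 1.3 and 1.6]{KOP}.

\begin{dfntn}
The problem is {\it Boundary Stable} if there are $\eta_0,K,\alpha>0$ such that, for $\eta\ge\eta_0$ and $T>0$, all smooth solutions with $F=f_1=f_2=0$ satisfy
\begin{equation}\label{bs}
[u]_\Gamma^2\le K\eta^{-\alpha}[g]_\Gamma^2 .
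\end{equation}
It is {\it Stable} if, in addition, all smooth solutions with $g=f_1=f_2=0$ satisfy
\begin{equation}\label{int}
[u]_\Omega^2+[\nabla u]_\Omega^2+[u_t]_\Omega^2+[u]_\Gamma^2\le K\eta^{-\alpha}[F]_\Omega^2 .
\end{equation}
\end{dfntn}

For functions of $x=x_1\ge0$, put
\[
P_\omega=P_0(d/dx,i\omega),\qquad L_\omega(u,v)=C_0v(0)+u'(0)+i\sum_{j\ge2}\omega_jC_ju(0).
\]

\begin{dfntn}
The {\it resolvent condition} holds if there is a $K$ such that
\begin{equation}\label{rc}
\eta\bigl(|\zeta|\,\|\phi\|+\|\phi'\|\bigr)\le K\|(s^2-P_\omega)\phi\|
\end{equation}
for all $\eta=\re s>0$, all $\omega$, and all $\phi\in H^2(0,\infty)$ with $L_\omega(\phi,s\phi)=0$.
\end{dfntn}

For $\omega\ne0$, let $\cH_\omega=H^1(0,\infty)\times L^2(0,\infty)$ with norm $(\|u'\|^2+|\omega|^2\|u\|^2+\|v\|^2)^{1/2}$. Let
\[
\cA_\omega(u,v)=(v,P_\omega u)\quad\text{on}\quad\{(u,v)\in H^2\times H^1:L_\omega(u,v)=0\}.
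\]
The direct integral $\cH$ of the $\cH_\omega$ is the energy space, with norm $(\|\nabla u\|^2+\|v\|^2)^{1/2}$. The direct integral $\cA$ of the $\cA_\omega$ is the operator associated with \eqref{pde}, \eqref{bc} for $F=g=0$.

\subsection{The main results}
In section \ref{s3} we prove

\begin{thrm}\label{main}
Under Assumption \ref{hyp} the following are equivalent.
\begin{enumerate}
\item[1)] The problem is {\it Stable}.
\item[2)] The interior estimate \eqref{int} holds for some $\eta_0,K,\alpha>0$.
\item[3)] The resolvent condition holds.
\item[4)] There is a $C$ such that, for all $t\ge0$, smooth solutions with $g=0$ satisfy
\[
\|\nabla u(\cdot,t)\|+\|u_t(\cdot,t)\|\le C\Bigl(\|\nabla f_1\|+\|f_2\|+\int_0^t\|F(\cdot,\tau)\|\,d\tau\Bigr).
\]
\item[5)] There is an equivalent Hilbert norm on $\cH$ in which $\cA$ generates a strongly continuous semigroup of contractions.
\end{enumerate}
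If they hold, one can take $\alpha=2$ in \eqref{bs} and \eqref{int}. The constants in 4) and 5) depend only on $n$, $r$, the constant in \eqref{rc}, and bounds for the coefficients, for the spectral projections, and for $\hat P_0^{-1}$ on the unit sphere.
\end{thrm}

Theorem 1.7 of \cite{KOP} derives stability from boundary stability and an energy estimate. By Theorem \ref{main}, the first hypothesis is redundant and the second is necessary. For the systems \eqref{kop}, Theorem \ref{test} reduces 3) to an inequality for $n\times n$ matrices.

The method also applies to first order systems
\begin{equation}\label{first}
u_t=\sum_{j=1}^rA_jD_ju\quad\text{in }\Omega,\qquad BA_1u=0\quad\text{on }\Gamma .
\end{equation}
Here $B$ is any constant matrix and $A_1$ may be singular. Now $\cA_\omega=A_1\,d/dx+i\sum_{j\ge2}\omega_jA_j$ acts in $L^2(0,\infty)$, with domain $\{u:A_1u\in H^1,\ B(A_1u)(0)=0\}$, and $\cA$ is the direct integral.

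\begin{thrm}\label{main1}
Assume that $kA_1+\sum_{j\ge2}\omega_jA_j$ has real semisimple eigenvalues and uniformly bounded spectral projections for real $(k,\omega)$. Then the following are equivalent.
\begin{enumerate}
\item[1)] There is a $K$ such that, for almost all $\omega$ and all $\re s>0$, $s-\cA_\omega$ is invertible and $\|(s-\cA_\omega)^{-1}\|\le K/\re s$.
\item[2)] $\cA$ generates a bounded strongly continuous semigroup on $L^2(\Omega)$.
\item[3)] $\cA$ generates a contraction semigroup in an equivalent Hilbert norm.
\end{enumerate}
\end{thrm}

The restriction to constant coefficients cannot be removed from Theorem \ref{main} by freezing them. In section \ref{s43} we prove

\begin{thrm}\label{counter}
For sufficiently small $\vartheta>0$, consider
\begin{equation}\label{ce}
\begin{aligned}
u_{1tt}&=u_{1xx}+u_{1yy},&\quad u_{2tt}&=u_{2xx}+(1+x)u_{2yy},&\quad x&>0,\\
u_{1x}&=(u_1-u_2)_t,&u_{2x}&=\vartheta(u_1-u_2)_t,&x&=0 .
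\end{aligned}
\end{equation}
Freezing the coefficients at any boundary point gives one and the same {\it Stable} problem. Nevertheless, for all large $\omega$, \eqref{ce} has a nontrivial solution $e^{st+i\omega y}\phi(x)$ with $\phi\in L^2$, where $\omega^{-1/3}\re s$ tends to a positive limit as $\omega\to\infty$.
\end{thrm}

\section{A perturbation of finite rank}\label{s2}
\subsection{The model problem}
Let $\cH_0=L^2(X,\sigma)$, let $\lambda$ be a real measurable function on $X$, and let $R_0(s)$ be multiplication by $(s-i\lambda)^{-1}$. Let $p=(p_1,\dots,p_m)$ be a row of linearly independent functions with $p_j/(1+|\lambda|)\in\cH_0$. For $\eta=\re s>0$ define $\gamma(s):\C^m\to\cH_0$, $\beta(s):\cH_0\to\C^m$ and a positive definite matrix $w(s)$ by
\[
\gamma(s)c=\frac{pc}{s-i\lambda},\qquad
\beta(s)f=\int\frac{p^*f}{s-i\lambda}\,d\sigma,\qquad
w(s)=\int\frac{\eta\,p^*p}{|s-i\lambda|^2}\,d\sigma=\eta\gamma^*\gamma=\eta\beta\beta^* .
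\]
For a matrix, $\re$ denotes the Hermitian part. The facts on algebraic functions that we use are listed in the appendix.

\begin{thrm}\label{abs}
Let $\Pi$ be an operator on $\cH_0$ with $\|\Pi\|\le K$, let $Q(s)$ be an $m\times m$ matrix function, and put
\begin{equation}\label{krein}
\cR(s)=\Pi R_0(s)+\gamma(s)Q(s)\beta(s),\qquad\re s>0 .
\end{equation}
Assume that
\begin{enumerate}
\item[1)] $\cR(s)-\cR(s')=(s'-s)\cR(s)\cR(s')$ and $\|\cR(s)\|\le K/\re s$;
\item[2)] $w=\re N$, where the entries of $N$ and $Q$ are analytic for $\re s>0$ and algebraic of degree at most $d$.
\end{enumerate}
Let $\eta>0$. Let $\Phi$ be a rational matrix function of any size, with no poles in $\re s\le\eta$ and with $\Phi=O(|s|^{-2})$ at infinity. Then
\begin{equation}\label{cb}
\Bigl\|\int_{\re s=\eta}\Phi(s)\otimes\cR(s)\,ds\Bigr\|\le C\sup_{\re s\le\eta}|\Phi(s)|,
\end{equation}
where $C$ depends only on $K$, $m$, $d$.
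\end{thrm}

\begin{rmrk}\label{unique}
Since $\gamma$ is injective and $\beta$ is surjective, $Q$ is determined by \eqref{krein}, and it is analytic because $\cR$ is. So it suffices to check that $Q$ is algebraic on some small disc.
\end{rmrk}

The proof occupies the rest of this section. Throughout it, ``bounded'', $C$ and $O(\cdot)$ refer to bounds that depend only on $K,m,d$, and $\approx$ denotes a two-sided bound of this kind. Normalize the supremum in \eqref{cb} to one. The first term of \eqref{krein} contributes $2\pi i\,(I\otimes\Pi)\Phi(i\lambda)$, which is bounded. For the second we have
\begin{equation}\label{wQw}
\|\gamma Q\beta\|\le2K/\eta,\qquad\text{that is,}\qquad|w^{1/2}Qw^{1/2}|\le2K .
\end{equation}

The hypotheses and the conclusion are invariant under imaginary translations and positive dilations of $s$, with corresponding changes of $\lambda$. We may also change the basis $p$. This keeps the degrees bounded and creates no new singular points.

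For a center $i\xi_0$, translated to the origin, put
\[
W(s)=\tfrac12\bigl(N(s)+N(\bar s)^*\bigr)=\int\frac{s\,p^*p}{s^2+\lambda^2}\,d\sigma .
\]
The two expressions are analytic and both equal $w$ on the positive axis, so they agree. Also
\begin{equation}\label{wW}
w(s)\le w(s)+w(\bar s)=2\re W(s).
\end{equation}
Let $\rho>0$ and $|s-\rho|\le\rho/10$. Comparing kernels gives $w(s)\approx\re W(s)\approx w(\rho)$ and $|s/(s^2+\lambda^2)|\le C\rho/(\rho^2+\lambda^2)$. With \eqref{wQw} we obtain, in this disc,
\begin{equation}\label{disc}
|w(\rho)^{-\frac12}W(s)w(\rho)^{-\frac12}|+|w(\rho)^{\frac12}W(s)^{-1}w(\rho)^{\frac12}|+|w(\rho)^{\frac12}Q(s)w(\rho)^{\frac12}|\le C .
\end{equation}

Let $\Xi$ consist of $0$ and the imaginary parts of the singular points of $N$ and $Q$. Let $Z(\xi_0)$ be the set of distances from $i\xi_0$ to the singular points of $Q$, $W$ and $W^{-1}$, where $W$ is formed with this center. By Lemma \ref{A2}, the line $\re s=\eta$ is exhausted by sets, each of which is a union of boundedly many pieces of three types a), b), c). The integral converges absolutely. It is therefore enough to prove, for each piece $E$,
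\begin{equation}\label{piece}
\Bigl|\int_E\bigl((\Phi\otimes\gamma Q\beta)f,g\bigr)\,ds\Bigr|\le C\|f\|\,\|g\| .
\end{equation}
Here $f$ and $g$ are vectors with components in $\cH_0$. The estimates for $\beta f$ and $\gamma^*g$ below are quadratic, so they extend to such vectors by summation, with the same constants.

Let $\mu_j$ be the image of $|p_j|^2\sigma$ under $\lambda$. Its Poisson integral is $w_{jj}/\pi$.

\subsection{Estimates on short intervals}
A piece of type a) has length at most $\eta$, and \eqref{piece} follows from \eqref{wQw}.

For type b) we can assume that $E=\{\eta+i\xi:|\xi|\le\frac12\}$ with $\eta<1$, that $w(1)=I$, and that $W$ and $Q$ continue analytically to the strip $|\im s|<\frac32$. By \eqref{disc} and Lemma \ref{A1}, $W$ and $Q$ are bounded for $0\le\re s\le2$, $|\im s|\le1$. By \eqref{wW}, $\mu_j$ has bounded density on $(-1,1)$. Moreover $\int(1+x^2)^{-1}d\mu_j=1$. Apply Lemma \ref{A3} to the part of $f$ where $|\lambda|<1$, and Schwarz's inequality to the rest. This gives $\int_E|\beta f|^2d\xi\le C\|f\|^2$. The same holds for $\gamma^*g$, whose complex conjugate has the same form as $\beta f$. Thus \eqref{piece} holds.

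\subsection{A normal form on an annulus}
For type c) we can assume that
\[
E=\{\eta+i\xi:1\le|\xi|\le2^M\},\qquad\eta\le1,
\]
and that $Q$, $W$, $W^{-1}$ have no singular points in $2^{-4}\le|s|\le2^{M+4}$. In this annulus they are single valued functions of $s^{1/q}$, for a bounded integer $q$. We need estimates which are independent of $M$. Put
\[
\theta=\frac1{4q},\qquad\eps(s)=|s|^{-\theta}+(2^{-M}|s|)^\theta,\qquad\eps_l=\eps(2^l).
\]

\begin{lmm}\label{normal}
After a change of basis there is a matrix $a=\operatorname{diag}(a_j)$, with $qa_j\in\mathbb Z$ and $|a_j|\le1$, such that
\[
\hat W(s)=s^{-a/2}W(s)s^{-a/2},\qquad\hat W(s)^{-1},\qquad\hat Q(s)=s^{a/2}Q(s)s^{a/2}
\]
are bounded for $2^{-3}\le|s|\le2^{M+3}$. There are bounded constant matrices $\varphi=\varphi^*$ and $\tau$ such that
\begin{equation}\label{laurent}
\hat W(s)=\varphi+O(\eps(s)^2),\qquad\hat Q(s)=\tau+O(\eps(s)^2),\qquad2^{-2}\le|s|\le2^{M+2}.
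\end{equation}
\end{lmm}

\begin{proof}
Let $\rho_-=2^{-3}$ and $\rho_+=2^{M+3}$. Diagonalize $w(\rho_-)$ and $w(\rho_+)$ simultaneously, and scale the basis so that $w(\rho_\pm)=\rho_\pm^a$ with $a$ real and diagonal. Since $\rho w(\rho)$ increases and $w(\rho)/\rho$ decreases, $|a_j|\le1$.

Lemma \ref{A1}, applied in the variable $\log s$, extends \eqref{disc} for $\rho=\rho_\pm$ to all sheets of the circles $|s|=\rho_\pm$. So $\hat W$, $\hat W^{-1}$, $\hat Q$ are bounded on these circles. The moduli of their entries are single valued and subharmonic on the $q$-sheeted annulus. By the maximum principle they are bounded in between. In particular $w(\rho)\approx\rho^a$.

Expand $W_{jj}(s)=\sum_\nu c_\nu s^{\nu/q}$ and let $\rho_0=2^{M/2}$. Cauchy's inequalities on the two circles give
\[
|c_\nu|\rho_0^{\nu/q}\le C\rho_0^{a_j}\,2^{-(M/2+3)|\nu/q-a_j|}.
\]
As $W_{jj}(\rho_0)\approx\rho_0^{a_j}$, summation shows that $M\dist(a_j,q^{-1}\mathbb Z)\le C$. Hence we can replace $a_j$ by a nearest multiple of $1/q$, at the cost of bounded factors.

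Now $\hat W$ and $\hat Q$ are bounded analytic functions of $s^{1/(2q)}$. Let $\varphi$ and $\tau$ be the constant terms of their Laurent series. Cauchy's inequalities give \eqref{laurent}. The coefficients of $\hat W$ are Hermitian because $\hat W$ is Hermitian on the positive axis.
\end{proof}

Call the index $j$ {\it critical} if $a_j=\pm1$, and {\it regular} otherwise. Let $\chi$ be the coordinate projection onto the critical indices. Put $\delta_\nu=\eps_\nu$ if $j$ is critical and $\delta_\nu=1$ if $j$ is regular. Divide $X$ into the shells
\[
X_{-2}=\{|\lambda|<\tfrac12\},\qquad X_\nu=\{2^\nu\le|\lambda|<2^{\nu+1}\}\quad(-1\le\nu\le M),\qquad X_{M+1}=\{|\lambda|\ge2^{M+1}\}.
\]
By \eqref{wW}, the density of $\mu_j$ at $x$ is at most $\frac2\pi\re W_{jj}(ix)$ in the annulus. If $j$ is critical, the leading term $\varphi_{jj}(ix)^{\pm1}$ of $W_{jj}(ix)$ is imaginary. Thus, in both cases, the density is at most $C2^{\nu a_j}\delta_\nu^2$ for $2^\nu\le|x|<2^{\nu+1}$, $-1\le\nu\le M$. For the two end shells we use $w_{jj}(1)\le C$ and $w_{jj}(2^M)\le C2^{Ma_j}$. We obtain
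\begin{equation}\label{mass}
\int_{X_\nu}|p_j|^2d\sigma\le C2^{\nu(a_j+1)}\delta_\nu^2\quad(\nu\le M),\qquad
\int_{X_\nu}\frac{|p_j|^2}{\lambda^2}\,d\sigma\le C2^{\nu(a_j-1)}\delta_\nu^2\quad(\nu\ge-1).
\end{equation}

\subsection{Estimates for the boundary operators}
Put $\hat\beta(s)=s^{(1-a)/2}\beta(s)$ and $\hat\gamma(s)=\gamma(s)s^{(1-a)/2}$, so that
\begin{equation}\label{hat}
\gamma Q\beta=s^{-1}\hat\gamma\hat Q\hat\beta .
\end{equation}
For integers $0\le l<M$, let $E_l$ be the part of $E$ where $2^l\le|\xi|<2^{l+1}$, and let $|u|_l^2=2^{-l}\int_{E_l}|u|^2d\xi$. Let $l_0=\lfloor M/2\rfloor$. A family of vectors $h_l\in\cH_0$ is {\it localized} if $\|1_{X_\nu}h_l\|\le C2^{-\theta|l-\nu|}$ for all $l,\nu$.

\begin{lmm}\label{fields}
Let $u(s)$ be the $j$th component of $\hat\beta(s)f$, and define $b_l\in\cH_0$ by $u(2^l)=(f,b_l)$.
\begin{enumerate}
\item[1)] If $j$ is regular, then $\sum_l|u|_l^2\le C\|f\|^2$ and the family $b_l$ is localized.
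\item[2)] If $j$ is critical, there is an $e_j\in\cH_0$ such that
\[
\|1_{X_\nu}e_j\|\le C\eps_\nu,\qquad|u-(f,e_j)|_l\le C\eps_l\|f\|,\qquad\|b_l-e_j\|\le C\eps_l .
\]
\end{enumerate}
The same holds, with other vectors $e_j$, for $\hat\gamma(s)^*$ in place of $\hat\beta(s)$.
\end{lmm}

\begin{proof}
Let $u_\nu$ be the contribution of $f_\nu=1_{X_\nu}f$. We claim that
\begin{equation}\label{shell}
|u_\nu|_l+|u_\nu(2^l)|\le C\delta_\nu\|f_\nu\|\cdot
\begin{cases}2^{-(l-\nu)(1+a_j)/2},&\nu\le l,\\2^{-(\nu-l)(1-a_j)/2},&\nu\ge l.\end{cases}
\end{equation}
If $s=2^l$, or if $s\in E_l$ and $|l-\nu|\ge2$, then $|s-i\lambda|\approx2^l+|\lambda|$ on $X_\nu$. In these cases the claim follows from \eqref{mass} and Schwarz's inequality. In the remaining case it follows from Lemma \ref{A3} and the bound for the density.

If $j$ is regular, then $(1\pm a_j)/2\ge\theta$, and 1) follows from Young's inequality for sequences.

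Let $j$ be critical. Put $\tilde p=p_j$ if $a_j=-1$, and $\tilde p=p_j/(i\lambda)$ if $a_j=1$. Write $c_\nu=(f_\nu,\tilde p)$, for $\nu\le M$ in the first case and for $\nu\ge-1$ in the second. By \eqref{mass}, $|c_\nu|\le C\eps_\nu\|f_\nu\|$. We use the identities
\[
\frac s{s-i\lambda}=1+\frac{i\lambda}{s-i\lambda},\qquad\frac1{s-i\lambda}=\frac1{-i\lambda}\Bigl(1-\frac s{s-i\lambda}\Bigr).
\]
They show that $u_\nu=c_\nu+O(2^{-|l-\nu|}\eps_\nu\|f_\nu\|)$, on $E_l$ and at $2^l$, when $a_j=-1$ and $\nu\le l-2$, and also when $a_j=1$ and $\nu\ge l+2$. For all other $\nu$, \eqref{shell} bounds $u_\nu$ itself by the same error.

The errors sum to $O(\eps_l\|f\|)$. The sum of $\eps_\nu$ over the $\nu$ between $l$ and $l_0$ is also $O(\eps_l)$. Hence 2) holds with $e_j=\tilde p\,1_{\{|\lambda|<2^{l_0}\}}$ if $a_j=-1$, and with $e_j=\tilde p\,1_{\{|\lambda|\ge2^{l_0}\}}$ if $a_j=1$. The statement for $\hat\gamma^*$ follows by complex conjugation.
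\end{proof}

\subsection{Decoupling of critical and regular modes}
By Lemma \ref{fields}, an entry of $\tau$ which joins a critical index to a regular one could contribute $M^{1/2}$ to \eqref{piece}. The resolvent identity, which we have not used so far, rules this out.

\begin{lmm}\label{decouple}
$|\tau\chi-\chi\tau|\le CM^{-1/2}$.
\end{lmm}

\begin{proof}
We may assume that $M$ is large. Write $x\simeq y$ if $x-y=O(M^{-1/2})$. In this proof $M/4\le l\le3M/4$, so that $\eps_l$ is exponentially small in $M$. Let $\langle\cdot\rangle_-$ and $\langle\cdot\rangle_+$ be the averages over the integers $l$ in $[M/4,3M/8]$ and in $[5M/8,3M/4]$. The shells are disjoint, so the sum of a localized family over either range has norm $O(M^{1/2})$. Thus
\begin{equation}\label{avg}
\langle h_l\rangle_\pm\simeq0\quad\text{if $h_l$ is localized.}
\end{equation}

Put $\beta_l=\hat\beta(2^l)$, $\gamma_l=\hat\gamma(2^l)$ and $H=\hat W(2^{l_0})$. Then $H\approx I$ and
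\[
\beta_l\beta_l^*=\gamma_l^*\gamma_l=\hat W(2^l)\simeq H .
\]
If $h_l$ is localized and $j$ is critical, then $|(e_j,h_l)|\le C\sum_\nu\eps_\nu2^{-\theta|l-\nu|}\le CM\eps_l\simeq0$. Hence $H\chi\simeq\chi H$.

Next put
\[
V_l=2^l\cR(2^l)=\Pi V_l^0+\gamma_l\hat Q(2^l)\beta_l,\qquad V_l^0=\frac{2^l}{2^l-i\lambda}.
\]
The $V_l$ commute and $\|V_l\|\le K$. By the resolvent identity,
\begin{equation}\label{erg}
V_lV_{l'}=\frac{2^{l'}V_l-2^lV_{l'}}{2^{l'}-2^l}=V_l+O(2^{l-l'}),\qquad l<l'.
\end{equation}

Fix a unit vector $z\in\C^m$ and let $f_l=\beta_l^*z$. By Lemma \ref{fields}, $f_l\simeq f+h_l$, where $f=\sum_{j\text{ critical}}z_je_j$ and $h_l$ is localized. The part of $f$ in the shells $M/8\le\nu\le7M/8$ is exponentially small. Therefore $V_l^0f\simeq f^0:=1_{\{|\lambda|<2^{l_0}\}}f$. Also $\gamma_l\chi\simeq\gamma_{l_0}\chi$. It follows that
\[
V_lf_l\simeq e+\Pi V_l^0h_l+\gamma_l(I-\chi)\tau Hz,\qquad e:=\Pi f^0+\gamma_{l_0}\chi\tau Hz .
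\]
The families $V_l^0h_l$ and $\gamma_l(I-\chi)\tau Hz$ are localized. By \eqref{avg},
\[
\langle f_l\rangle_\pm\simeq f,\qquad\langle V_lf_l\rangle_\pm\simeq e .
\]
Using \eqref{erg} first with the larger indices and then with the smaller ones, we get
\[
V_{l_0}f\simeq V_{l_0}\langle f_l\rangle_+\simeq V_{l_0}\langle V_lf_l\rangle_+\simeq V_{l_0}e
\simeq V_{l_0}\langle V_lf_l\rangle_-\simeq\langle V_lf_l\rangle_-\simeq e .
\]
On the other hand $f\simeq\beta_{l_0}^*\chi z$, so that $V_{l_0}f\simeq\Pi f^0+\gamma_{l_0}\tau H\chi z$. Comparing the two expressions gives $\gamma_{l_0}(\tau H\chi-\chi\tau H)z\simeq0$. Since $\gamma_{l_0}^*\gamma_{l_0}=H\approx I$ and $H\chi\simeq\chi H$, the lemma follows.
\end{proof}

We can now prove \eqref{piece} for type c). Let $\|f\|=\|g\|=1$, and let $u_k$ and $v_j$ be the components of $\hat\beta f$ and $\hat\gamma^*g$. By \eqref{hat}, the integral is the sum over $j,k$ of
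\[
I_{jk}=\int_E\hat Q_{jk}(s)\,\bigl(\Phi(s)u_k(s),v_j(s)\bigr)\,\frac{ds}s,\qquad
|I_{jk}|\le\sum_{l=0}^{M-1}\sup_{E_l}|\hat Q_{jk}|\;|u_k|_l\,|v_j|_l .
\]
There are three cases.
\begin{enumerate}
\item[1)] Both indices are regular. Then $\hat Q_{jk}$ is bounded, and $|u_k|_l$ and $|v_j|_l$ are bounded in $\ell^2$.
\item[2)] Exactly one index is critical. Its factor is bounded in $\ell^\infty$, and the factor of the other index is bounded in $\ell^2$. By \eqref{laurent} and Lemma \ref{decouple}, $\sup_{E_l}|\hat Q_{jk}|\le C(M^{-1/2}+\eps_l)$, which is bounded in $\ell^2$ on $0\le l<M$.
\item[3)] Both indices are critical. With a total error of at most $C\sum_l\eps_l\le C$, we replace $\hat Q_{jk}$, $u_k$, $v_j$ by the bounded constants in \eqref{laurent} and Lemma \ref{fields}. It remains to bound $\int_E\Phi\,ds/s$. This differs from $\int_E\Phi\,ds/(s-\eta)$ by at most $\int_{|\xi|\ge1}\eta\xi^{-2}d\xi\le2$. The latter integral has norm at most $2\pi$, by Cauchy's theorem in the half annulus $1<|s-\eta|<2^M$, $\re s<\eta$.
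\end{enumerate}
In each case $|I_{jk}|\le C$. This proves Theorem \ref{abs}. \qed

\section{General hyperbolic systems}\label{s3}
In this section constants may depend on the quantities listed in Theorem \ref{main}, but never on $s$ or $\omega$. Bounds for degrees depend only on $n$.

\subsection{The resolvent equation}
\begin{lmm}\label{L31}
The estimate \eqref{int} implies the resolvent condition.
\end{lmm}

\begin{proof}
Let $\re s=\eta_0$, and let $\phi\in C_0^\infty([0,\infty))$ satisfy $L_\omega(\phi,s\phi)=0$. Write $y=(x_2,\dots,x_r)$. Take $0\ne\psi(y,t)\in C_0^\infty$, supported in $0<t<1$, and a cutoff $\psi_0(x_1)$ equal to one near $0$. Put $\psi_1=-(\psi_tC_0+\sum_{j\ge2}D_j\psi\,C_j)\phi(0)$. Then
\[
u=e^{st+i\omega\cdot y}\bigl(\psi(hy,ht)\phi(x_1)+hx_1\psi_0(x_1)\psi_1(hy,ht)\bigr)
\]
satisfies \eqref{bc} with $g=0$ and has zero initial data. Insert it into \eqref{int} with $\eta=\eta_0$ and $T=1/h$, multiply by $h^r$, and let $h\to0$. This gives \eqref{rc} on the line $\re s=\eta_0$. It extends to $\phi\in H^2$ by density, and to all $\eta>0$ by homogeneity.
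\end{proof}

\begin{lmm}\label{L32}
Assume the resolvent condition. Then \eqref{bs} holds with $\alpha=2$. For $\omega\ne0$, $\cA_\omega$ is densely defined, and $R_\omega(s)=(s-\cA_\omega)^{-1}$ exists and satisfies $\|R_\omega(s)\|\le C/\eta$ for $\eta>0$.
\end{lmm}

\begin{proof}
For $\eta>0$, the polynomial $\det(s^2+\hat P_0(k,\omega))$ has degree $2n$ in $k$ and no real zeros. By continuity from $\omega=0$, it has $n$ zeros in the upper halfplane. So $(s^2-P_\omega)\phi=0$ has an $n$-dimensional space of decaying solutions. By \eqref{rc}, $\phi\mapsto L_\omega(\phi,s\phi)$ is injective on this space, hence bijective. The halfline problem is therefore uniquely solvable for all data.

For $b\in\C^n$, the function $\phi_b=xe^{-|\zeta|x}b$ satisfies $\phi_b(0)=0$, $L_\omega(\phi_b,s\phi_b)=b$ and
\begin{equation}\label{lift}
|\zeta|\bigl(|\zeta|\,\|\phi_b\|+\|\phi_b'\|\bigr)+\|(s^2-P_\omega)\phi_b\|\le C|\zeta|^{1/2}|b| .
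\end{equation}
Subtracting $(\phi_b,0)$ with $|\zeta|$ large from a smooth pair shows that the domain is dense.

Let $\phi$ be the decaying solution with boundary data $b$. Applying \eqref{rc} to $\phi-\phi_b$ gives
\[
|\phi(0)|^2\le2\|\phi-\phi_b\|\,\|\phi'-\phi_b'\|\le C\eta^{-2}|b|^2 .
\]
The matrix $b\mapsto\phi(0)$ is analytic in $s$ and bounded in each halfplane $\re s\ge\eta>0$, so it defines a causal operator. Parseval's relation now gives \eqref{bs}; see \cite[section 7.4]{KL} for this standard step.

Finally, let $f=(f_1,f_2)\in\cH_\omega$. Extend $f_1$ evenly, put $\varrho^2=k^2+|\omega|^2$, and define
\[
\hat u_1=\frac{\bar s\,\hat f_1}{|s|^2+\varrho^2},\qquad\hat v_1=s\hat u_1-\hat f_1=-\frac{\varrho^2\hat f_1}{|s|^2+\varrho^2}.
\]
Then $\varrho|\hat u_1|+|\hat v_1|\le2(|\zeta|^2+k^2)^{-1/2}\varrho|\hat f_1|$. By Parseval's relation and Schwarz's inequality,
\[
|\zeta|\,\|(u_1,v_1)\|+\|sv_1-P_\omega u_1\|+|\zeta|^{1/2}|L_\omega(u_1,v_1)|\le C\|f\| .
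\]
Let $b=-L_\omega(u_1,v_1)$. The solution of $(s-\cA_\omega)(u,v)=f$ is $(u_1,v_1)+(\phi_b,s\phi_b)+(\phi,s\phi)$, where $L_\omega(\phi,s\phi)=0$ and $\|(s^2-P_\omega)\phi\|\le C\|f\|$. The bound follows from \eqref{rc}, \eqref{lift} and $|\zeta|\ge\eta$.
\end{proof}

\subsection{Reduction to the model problem}\label{s32}
Assume the resolvent condition and fix $\omega\ne0$. Since $\cA_\omega$ is unitarily equivalent to $|\omega|\cA_{\omega/|\omega|}$, we may take $|\omega|=1$.

Let $\Theta_j(k)$ be the spectral projections of $\hat P_0(k,\omega)$, and put $S(k)=\sum_j\Theta_j^*\Theta_j$. Then $S\approx I$, and $S\hat P_0$ is Hermitian with $S\hat P_0\approx(1+k^2)I$.

Except at finitely many points, $S$ is a rational function of $k$ of bounded degree. Indeed, $S=\sum_j\ell_j(\hat P_0^*)\ell_j(\hat P_0)$, where the $\ell_j$ are the Lagrange polynomials of the distinct eigenvalues. This expression is rational and symmetric in those eigenvalues. It is therefore rational in the entries of $\hat P_0$ and $\hat P_0^*$ and in the coefficients of the squarefree part of the characteristic polynomial.

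Give $\cH_0=H^1(\R)\times L^2(\R)$ the equivalent norm defined by $\int(\hat u^*S\hat P_0\hat u+\hat v^*S\hat v)\,dk$. Then $\cA_0(u,v)=(v,P_\omega u)$, with domain $H^2\times H^1$, is skew adjoint. By the spectral theorem it is multiplication by $i\lambda$ in some $L^2(X,\sigma)$.

Let $J:\cH_0\to\cH_\omega$ be restriction. Let $\iota:\cH_\omega\to\cH_0$ extend $(u,v)$ by $(u(0)e^x,0)$ to $x<0$. Put
\[
\Pi=\iota J,\qquad\cR(s)=\iota R_\omega(s)J .
\]
Since $J\iota=I$, Lemma \ref{L32} gives hypothesis 1) of Theorem \ref{abs}. Moreover,
\[
\cR(s)f-\Pi R_0(s)f=\iota(\phi,s\phi),
\]
where $\phi$ is the decaying solution of $(s^2-P_\omega)\phi=0$ with $L_\omega(\phi,s\phi)=-L_\omega(R_0(s)f)$. In the sense of distributions,
\begin{equation}\label{src}
(s-\cA_0)\iota(\phi,s\phi)=\bigl(c_1e^x1_{x<0},\ c_2e^x1_{x<0}+c_3\delta\bigr),
\end{equation}
with $c_1=s\phi(0)$, $c_2=-P_0(1,i\omega)\phi(0)$ and $c_3=A_{11}(\phi(0)-\phi'(0))$.

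Call $G\in\cH_0$ {\it rational} if its Fourier transform is a rational function of $k$ of bounded degree. The distributions on the right of \eqref{src} form a fixed space of dimension $3n$. Each has the form $(1-\cA_0)G$ with $G$ rational. The $n$ components of $L_\omega$ are bounded functionals on the domain of $\cA_0$. Each has the form $h\mapsto((1+\cA_0)h,G)$, and $G$ is rational because $S$ is.

Let $G=(G_1,\dots,G_m)$, $m\le4n$, be a basis for the span of all these vectors, and put $p_j=(1-i\lambda)G_j$. Then $L_\omega(R_0(s)f)$ is a constant matrix times $\beta(s)f$. By \eqref{src}, $\iota(\phi,s\phi)=\gamma(s)c$, where $c$ is linear in $\phi(0)$, $s\phi(0)$, $\phi'(0)$. So $\cR$ has the form \eqref{krein}.

It remains to check hypothesis 2). We have $w=\re N$ with
\[
N(s)=G^*\bigl(s+(1-s^2)R_0(s)\bigr)G .
\]
Each entry of $N$ is the integral over $k\in\R$ of a rational function of $(k,s)$ of bounded degree. Restrict $s$ to a small disc on which the poles in $k$ have constant multiplicities. There the integral is a sum of residues, so it is algebraic of bounded degree. The polynomial relation persists in the whole halfplane by analyticity.

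Similarly, on a small disc, the Cauchy data $(\phi(0),\phi'(0))$ of the decaying solutions form a subspace given by linear equations whose coefficients are algebraic of bounded degree. The matrix $Q$ is obtained from these equations and the boundary condition by Cramer's rule. By Remark \ref{unique}, hypothesis 2) holds. Since $R_\omega=J\cR\iota$, we have proved

\begin{thrm}\label{T33}
If the resolvent condition holds, then \eqref{cb} holds with $R_\omega$ in place of $\cR$, with a constant independent of $\omega\ne0$.
\end{thrm}

\subsection{The energy estimate}\label{s33}
We use the following theorem of Paulsen \cite{Paulsen}, \cite[Chapter 9]{PaulsenBook}. Let $U$ be an operator in Hilbert space, and suppose that $\|\Psi(U)\|\le C\max_{|z|\le1}|\Psi(z)|$ for all matrix polynomials $\Psi$ of all sizes. Then $\|YUY^{-1}\|\le1$ for some $Y$ with $\|Y\|\,\|Y^{-1}\|\le C$.

\begin{proof}[Proof of Theorem \ref{main}]
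Clearly 1) implies 2), and 2) implies 3) by Lemma \ref{L31}.

Assume 3). Let $U_\omega=(1+\cA_\omega)(1-\cA_\omega)^{-1}$, and let $\Psi$ be a matrix polynomial with $|\Psi|\le1$ on the unit disc. For $h>0$ put
\[
\Phi(s)=(1-hs)^{-2}\,\Psi\Bigl(\frac{1+s}{1-s}\Bigr).
\]
Then $|\Phi|\le1$ for $\re s\le0$. For small $\eta$, closing the contour to the right gives
\[
\frac1{2\pi i}\int_{\re s=\eta}\Phi(s)\otimes R_\omega(s)\,ds=\Psi(U_\omega)(1-h\cA_\omega)^{-2}.
\]
Apply Theorem \ref{T33}, and let first $\eta\to0$ and then $h\to0$. The operators $(1-h\cA_\omega)^{-1}$ are uniformly bounded and the domain is dense, so they tend strongly to $I$. Hence $\|\Psi(U_\omega)\|\le C$ for all $\omega\ne0$. The same bound holds for the direct integral $U=(1+\cA)(1-\cA)^{-1}$.

By Paulsen's theorem, $U$ is a contraction in an equivalent Hilbert norm $\|\cdot\|_*$. The inequality $\|(1+\cA)f\|_*\le\|(1-\cA)f\|_*$ says that $\cA$ is dissipative in this norm. Since $1-\cA$ is onto, 5) follows from the Lumer--Phillips theorem.

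Duhamel's formula shows that 5) implies 4). If 4) holds and $f_1=f_2=0$, Young's inequality gives $[\nabla u]_\Omega+[u_t]_\Omega\le C\eta^{-1}[F]_\Omega$. Also $[u]_\Omega\le\eta^{-1}[u_t]_\Omega$. With the trace inequality we obtain \eqref{int}, for $\eta_0=1$ and $\alpha=2$. So 2)--5) are equivalent. By Lemma \ref{L32} they imply \eqref{bs}, and hence 1).
\end{proof}

\subsection{First order systems}
\begin{proof}[Proof of Theorem \ref{main1}]
Only the implication from 1) to 3) needs proof. Fix $\omega$ as in 1), and write $A(k)=kA_1+\sum_{j\ge2}\omega_jA_j$. Form $S(k)$ from the spectral projections of $A(k)$, and give $\cH_0=L^2(\R)$ the norm defined by $\int\hat u^*S\hat u\,dk$. The operator $\cA_0$ with symbol $iA(k)$ is skew adjoint, and its domain is $\{u:A_1u\in H^1\}$.

Let $J$ be restriction and $\iota$ extension by zero. Define $\Pi$ and $\cR$ as in section \ref{s32}. Then $\cR(s)f-\Pi R_0(s)f=\iota\phi$, where $\phi\in L^2(0,\infty)$ solves the homogeneous equation. By uniqueness, $\phi$ is determined by $B(A_1\phi)(0)=-B(A_1R_0(s)f)(0)$. In place of \eqref{src} we have
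\[
(s-\cA_0)\iota\phi=-(A_1\phi)(0)\,\delta .
\]
The function $(1-iA(k))^{-1}A_1$ is in $L^2$, because
\[
ik\,(1-iA(k))^{-1}A_1=(1-iA(k))^{-1}(1-iA(0))-I
\]
is bounded. So the sources $A_1c\,\delta$ have the form $(1-\cA_0)G$ with $G$ rational. The components of $u\mapsto(A_1u)(0)$ are bounded on the domain of $\cA_0$ and are represented by rational vectors as before. This gives \eqref{krein}, and $N$ is algebraic by the same argument.

A vector $c$ in the range of $A_1$ equals $(A_1\phi)(0)$ for such a solution $\phi$ if and only if $(s-iA(k))^{-1}c$ has no poles in $\im k<0$. On a small disc in $s$, these are linear equations for $c$ with algebraic coefficients of bounded degree. Hence $Q$ is algebraic of bounded degree.

Theorem \ref{abs} therefore applies, uniformly in $\omega$. The domain of $\cA_\omega$ contains $C_0^\infty(0,\infty)$, and the argument of section \ref{s33} gives 3).
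\end{proof}

\section{Examples}\label{s4}
\subsection{An algebraic test}
For the systems \eqref{kop}, the resolvent condition can be written explicitly, in the spirit of \cite{AS,Sakamoto}. Let $B(\omega)=\sum B_j\omega_j^2$. Let $\kappa(s,\omega)$ be the square root of $A_1^{-1}(s^2+B(\omega))$ whose spectrum lies in the right halfplane. Put
\[
\Delta=sC_0+i\sum_{j\ge2}\omega_jC_j-\kappa,\qquad\Lambda=\re(\bar sA_1\kappa),\qquad\mathcal E(s)b=e^{-\kappa x}b .
\]
For $\phi=\mathcal E(s)b$, integration by parts gives
\[
b^*\Lambda b=\eta\bigl(|s|^2\|\phi\|^2+(A_1\phi',\phi')+(B(\omega)\phi,\phi)\bigr).
\]
The differential equation gives $\|\phi''\|\le C|\zeta|^2\|\phi\|$, and so $\|\phi'\|\le C|\zeta|\,\|\phi\|$. Hence
\begin{equation}\label{gram}
\Lambda\approx\eta|\zeta|^2\mathcal E(s)^*\mathcal E(s).
\end{equation}
Since $A_1\kappa(\bar s)=(A_1\kappa(s))^*$, the same holds with $\mathcal E(\bar s)$ in place of $\mathcal E(s)$.

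Let $\phi_D$ solve $(s^2-P_\omega)\phi_D=F$ with $\phi_D(0)=0$. It satisfies the inequality \eqref{rc} by integration by parts, and $A_1\phi_D'(0)=\mathcal E(\bar s)^*F$ by Green's formula. If $\Delta$ is singular, \eqref{rc} fails. Otherwise the solution with $L_\omega(\phi,s\phi)=0$ is
\[
\phi=\phi_D-\mathcal E(s)\Delta^{-1}A_1^{-1}\mathcal E(\bar s)^*F .
\]
By \eqref{gram}, the last operator has norm comparable to $\eta^{-1}|\zeta|^{-2}|\Lambda^{1/2}\Delta^{-1}A_1^{-1}\Lambda^{1/2}|$. We have proved

\begin{thrm}\label{test}
For the systems \eqref{kop}, the properties in Theorem \ref{main} hold if and only if, for all $\re s>0$ and all $\omega$, $\Delta$ is invertible and
\begin{equation}\label{alg}
|\Lambda^{1/2}\Delta^{-1}A_1^{-1}\Lambda^{1/2}|\le C|\zeta| .
\end{equation}
\end{thrm}

\subsection{Two coupled wave equations}
Consider first the problem of \cite[section 3.1]{KOP},
\[
u_{jtt}=u_{jxx}+u_{jyy}\quad(j=1,2),\qquad u_{1x}+b_1u_{2y}=u_{2x}+b_2u_{1y}=0\quad\text{at }x=0,
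\]
with $b_1,b_2$ real. It is {\it Stable} if and only if $-1<b_1b_2<0$ or $b_1=b_2=0$.

Indeed, if $b_1b_2\ne0$ or $b_1=b_2=0$, the boundary condition can be diagonalized. The scalar results of \cite[section 2]{KOP} then give stability in the two stated cases and instability for $b_1b_2>0$. For $b_1b_2<-1$ there are eigenvalues with $\re s>0$. In the two remaining cases, take $\omega=1$ and let $\eta\to0$.
\begin{enumerate}
\item[1)] If $b_1b_2=-1$, take $s=\eta$. Then $\Lambda\approx\eta$ and $|\Delta^{-1}|\approx\eta^{-2}$.
\item[2)] If exactly one $b_j$ vanishes, take $s=\eta+i$. Then $\Lambda\approx\eta^{1/2}$ and $|\Delta^{-1}|\approx\eta^{-1}$.
\end{enumerate}
In both cases \eqref{alg} fails. They should be removed from the list of well posed cases in \cite{KOP}.

Our second example has two wave speeds:
\[
u_{1tt}=u_{1xx}+u_{1yy},\qquad u_{2tt}=c^2(u_{2xx}+u_{2yy}),\qquad u_{1x}=u_{2x}=u_{1t}\quad\text{at }x=0 .
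\]
The boundary flux of the usual energy is indefinite, and the uniform Lopatinskii condition fails. Here $\kappa=\operatorname{diag}(\kappa_1,\kappa_2)$, and $\Lambda_{jj}\approx\eta|\zeta|^2/\re\kappa_j$ by \eqref{gram}. By \cite[Lemmas A.5--A.7]{KOP},
\[
\re\kappa_j\ge\eta/C,\qquad|\kappa_j|\re\kappa_j\ge\eta|\zeta|/C,\qquad|s+\kappa_1|\approx|\zeta| .
\]
So the diagonal entries satisfy \eqref{alg}, and the remaining condition is
\[
\eta|s|\le C|\kappa_2|\,(\re\kappa_1\re\kappa_2)^{1/2}.
\]
This holds for $c=1$. It holds for $0<c<1$, because then $\max(|\kappa_2|,\re\kappa_1)\approx|\zeta|$. It fails for $c>1$ at $\omega=1$, $s=\eta+ic$, where the right side is $O(\eta^{5/4})$. By Theorem \ref{main}, the energy estimate holds exactly when $c\le1$.

\subsection{Variable coefficients}\label{s43}
\begin{proof}[Proof of Theorem \ref{counter}]
Let $0<\vartheta<1$. In the frozen problem, $v_1=u_1-u_2$ and $v_2=u_2-\vartheta u_1$ solve the wave equation with $v_{1x}=(1-\vartheta)v_{1t}$ and $v_{2x}=0$ at $x=0$. The energies of $v_1$ and $v_2$ do not increase. By Theorem \ref{main}, the frozen problem is {\it Stable}.

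For $\omega>0$ and a number $\kappa$ with $\re\kappa>0$, put $h=\omega^{-1/3}$ and
\[
s=i\omega\sqrt{1-h^2\kappa^2},\qquad\phi_1=\alpha e^{-\omega^{2/3}\kappa x},\qquad\phi_2=\operatorname{Ai}(\kappa^2+\omega^{2/3}x),
\]
where $\operatorname{Ai}$ is the Airy function. Since $s^2+\omega^2=\omega^{4/3}\kappa^2$, the function $e^{st+i\omega y}\phi$ solves both differential equations, and it decays in $x$. The boundary conditions become
\[
\alpha\bigl(1+\omega^{2/3}\kappa/s\bigr)=\operatorname{Ai}(\kappa^2),\qquad\operatorname{Ai}'(\kappa^2)=-\vartheta\kappa\alpha .
\]
For small $h$ and bounded $\kappa$, the first equation determines $\alpha$. The second then reads
\[
D(\kappa,\vartheta,h):=\Bigl(1-\frac{ih\kappa}{\sqrt{1-h^2\kappa^2}}\Bigr)\operatorname{Ai}'(\kappa^2)+\vartheta\kappa\operatorname{Ai}(\kappa^2)=0 .
\]
Let $z_0<0$ be a zero of $\operatorname{Ai}'$, so that $\operatorname{Ai}(z_0)\ne0$, and put $\kappa_0=i|z_0|^{1/2}$. At $(\kappa_0,0,0)$ we have
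\[
D=0,\qquad D_\kappa=2\kappa_0z_0\operatorname{Ai}(z_0)\ne0,\qquad D_\vartheta=\kappa_0\operatorname{Ai}(z_0).
\]
By the implicit function theorem there is a root
\[
\kappa(\vartheta,h)=i|z_0|^{1/2}+\frac\vartheta{2|z_0|}+O(\vartheta^2+h).
\]
Fix $\vartheta>0$ so small that $\kappa(\vartheta,0)$ has positive real and imaginary parts. Then $\re\kappa>0$ for large $\omega$, and
\[
\omega^{-1/3}\re s\to\tfrac12\im\bigl(\kappa(\vartheta,0)^2\bigr)>0 .\qedhere
\]
\end{proof}

\begin{rmrk}
The growth of the coefficient $1+x$ at infinity plays no role. For $x\ge\frac12$, the modes are $O(e^{-c\omega^{2/3}})$ with some $c>0$, on bounded time intervals. Cut them off in $\frac12<x<1$, and integrate over a unit interval of frequencies near $\omega$. This gives solutions whose data are polynomially bounded in $\omega$ in every Sobolev norm, while their $L^2$ norm at $t=1$ grows exponentially in $\omega^{1/3}$. So no estimate with a finite loss of derivatives holds, however the coefficient is continued for $x\ge1$.
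\end{rmrk}

\setcounter{thrm}{0}
\renewcommand{\thethrm}{A.\arabic{thrm}}
\section*{Appendix}
An analytic function $f$ on a domain is {\it algebraic of degree at most $d$} if $(s,f(s))$ satisfies a nontrivial polynomial equation of total degree at most $d$. We use the following standard facts, in which all bounds depend only on the degrees involved.

Bounded degree is preserved by the field operations, by affine changes of $s$, by $f\mapsto\overline{f(\bar s)}$, and by taking analytic roots of polynomials with such coefficients. An algebraic function continues analytically along every path that avoids a set of boundedly many {\it singular points}; we include among these the poles and branch points of all sheets. It has at most $d$ branches. So, in an annulus about $0$ without singular points, it is a single valued function of $s^{1/q}$ with $q=d!$. A nonconstant branch takes no value more than $d$ times.

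\begin{lmm}\label{A1}
Let $G\subset\C$ be a domain, $D\subset G$ a disc, and $G_0\subset G$ compact. Let $f$ be analytic in $G$. Assume that $f$ is constant, or that it takes no value more than $d$ times in any disc in $G$ of radius at most one. Then $\max_{G_0}|f|\le C\sup_D|f|$, where $C$ depends only on $G,G_0,D,d$.
\end{lmm}

\begin{proof}
Cartwright's theorem \cite[Theorem 2.3]{Hayman} states that, if $\sum c_jz^j$ takes no value more than $d$ times in $|z|<1$, then its modulus is at most $C(d)(1-|z|)^{-2d}\max_{j\le d}|c_j|$. By Cauchy's inequalities, a bound on a small concentric disc therefore gives a bound on any compact part of the disc. Apply this along finitely many chains of discs which start in $D$ and cover $G_0$.
\end{proof}

\begin{lmm}\label{A2}
Let $\Xi\subset\R$ be nonempty with at most $d$ points. For each $\xi_0\in\R$, let $Z(\xi_0)$ be a set of at most $d$ numbers. Let $\eta>0$, and let $\ell\ge0$ be an integer. Apart from endpoints, $\{\xi:\dist(\xi,\Xi)\le2^\ell\eta\}$ is a disjoint union of at most $C(d)$ sets of the following types:
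\begin{enumerate}
\item[a)] an interval of length at most $\eta$;
\item[b)] an interval $I$ with $\eta<|I|\le\dist(I,\Xi)$;
\item[c)] a set $\{\rho\le|\xi-\xi_0|\le2^M\rho\}$, where $\rho\ge\eta$, $M\ge1$ is an integer, and $Z(\xi_0)$ does not meet $[2^{-4}\rho,2^{M+4}\rho]$.
\end{enumerate}
\end{lmm}

\begin{proof}
The set $\{\dist(\xi,\Xi)\le\eta\}$ splits into boundedly many intervals of type a). Each layer $\{\rho<\dist(\xi,\Xi)\le2\rho\}$, $\rho=2^j\eta$, splits into boundedly many of types a) and b). We use this splitting for the boundedly many layers for which some distance between two points of $\Xi$ lies in $[\rho/4,8\rho]$.

The other layers form boundedly many sets $\{\rho_1<\dist(\xi,\Xi)\le\rho_2\}$, with no such distance in $[\rho_1/4,4\rho_2]$. For each of them, $\Xi$ falls into clusters of diameter less than $\rho_1/4$, which are more than $4\rho_2$ apart. A cluster with midpoint $\xi_0$ and diameter $2\delta$ contributes the set $\{\rho_1+\delta<|\xi-\xi_0|\le\rho_2+\delta\}$.

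On this set $\dist(\xi,\Xi)\ge|\xi-\xi_0|/2$. Hence any part on which $|\xi-\xi_0|$ varies by a bounded factor splits into boundedly many intervals of types a) and b). Remove such parts around the elements of $Z(\xi_0)$, and trim what remains so that the ratios of the radii are powers of two. This leaves sets of type c).
\end{proof}

\begin{lmm}\label{A3}
Let $\mu$ be the image of $|p|^2\sigma$ under $\lambda$, where $p$ is a scalar function. Assume that $\mu$ has density at most $B$ on a Borel set $I$, and that $f\in L^2(X,\sigma)$ vanishes where $\lambda\notin I$. Then, for all $\eta>0$,
\[
\int_\R\Bigl|\int\frac{\bar pf}{\eta+i\xi-i\lambda}\,d\sigma\Bigr|^2d\xi\le4\pi^2B\|f\|^2 .
\]
\end{lmm}

\begin{proof}
By Schwarz's inequality, $|\int\psi(\lambda)\bar pf\,d\sigma|\le B^{1/2}\|\psi\|_{L^2(\R)}\|f\|$ for every $\psi$. So the image of $\bar pf\sigma$ under $\lambda$ has a density $h$ with $\|h\|^2\le B\|f\|^2$. The inner integral is the Laplace transform of $t\mapsto\int e^{ixt}h(x)\,dx$. Two applications of Parseval's relation give the estimate.
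\end{proof}

\end{document}
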